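\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\lip}{\mathsf{Lip}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\GH}{\mathsf{GH}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\prop}{\mathsf{\Lambda}^{\#}}
\newcommand{\sa}[1]{\mathfrak{sa}(#1)}
\newcommand{\Loc}[2]{\mathfrak{Loc}[#1|#2]}
\newcommand{\St}[2]{\mathscr{S}[#1|#2]}
\newcommand{\ball}[2]{\mathfrak{b}_{#1}(#2)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sp}{\operatorname{Sp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

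\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Stability for the Topographic Propinquity]{Stability of the Separation Property for the Topographic Gromov-Hausdorff Propinquity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'emoli\`ere proved that two pointed proper quantum metric spaces at topographic propinquity zero are isometrically isomorphic. We prove two stability theorems which describe spaces at small propinquity. First, when the topographies carry their ordinary Lipschitz seminorms, their Gromov-Hausdorff distance is at most three times the propinquity, and the constant three is optimal. The same constant is optimal for Rieffel's distance and for the dual propinquity between compact metric spaces. Second, every convergent sequence of pointed proper quantum metric spaces can be represented on one Hilbert space so that its local Lipschitz balls converge strongly. They can be made to converge in norm when the limit is nuclear, or more generally exact with the local lifting property, and neither of these two conditions can be dropped. We also determine the hypertopology on classical spaces.
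\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's distance \cite{Gromov81} vanishes only between isometric pointed proper metric spaces, and this fact is stable. Two spaces at small distance are related by a correspondence of small distortion, and a convergent sequence can be placed in a single space where it converges as a sequence of subsets. These two principles are how one usually extracts information from Gromov-Hausdorff convergence. The purpose of this paper is to establish them in the noncommutative setting.

Rieffel \cite{Rieffel00} defined a Gromov-Hausdorff distance $\dist_q$ for compact quantum metric spaces by comparing their state spaces. Latr\'emoli\`ere's dual propinquity $\mathsf{\Lambda}^\ast$ \cite{Lat13b,Lat14} refines it so as to detect the multiplication. Building on the quantum locally compact metric spaces of \cite{Lat12b}, he then introduced in \cite{LatTopo} the topographic propinquity $\prop$ between pointed proper quantum metric spaces. Such a space is a C*-algebra with a Lip-norm and a distinguished Abelian subalgebra, its topography, whose spectrum is a pointed proper metric space. The main theorem of that work \cite[Theorem 5.3.7]{LatTopo} is the separation property: spaces at propinquity zero are related by a *-isomorphism which preserves the topographies, the base points, and the Lip-norms of locally supported elements. A second construction, with a separation theorem of its own, appeared in \cite{Lat25}.

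These theorems concern distance zero. At positive distance, one meets the difficulty that a tunnel compares states, so that it matches a point with a probability measure. For this reason the hypertopology of \cite{LatTopo} is presented there as weaker than Gromov's topology on classical spaces, and the hypertopology of \cite{Lat25} is described in the same terms. For compact metric spaces, it is known that $\dist_q$ induces the classical topology (\cite[Theorem 13.16]{Rieffel00}, \cite[Section 2]{Li03}), while an example of Li \cite[Appendix 1]{Rieffel00} shows that it is not the classical distance $\dist_{GH}$. Comparisons of this kind can fail to be uniform: Kaad and Kyed \cite{KaadKyed} showed that $\dist_q$ is not Lipschitz equivalent to the Gromov-Hausdorff distance between state spaces.

The second principle is related to work of Haagerup and R{\o}rdam \cite{HR95} and of Blanchard \cite{Blanchard97}, who embedded continuous fields of nuclear C*-algebras in trivial fields. Li \cite{Li03} introduced a distance between compact quantum metric spaces based on faithful embeddings into a common C*-algebra, and Kerr and Li \cite{KerrLi} showed that the limits of matrix algebras for this distance are the exact quasidiagonal ones. A tunnel, by contrast, presents two algebras as quotients of a third, and supplies no such embedding.

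We prove the following.
\begin{enumerate}
\item Let $\bA$ and $\bB$ be pointed proper quantum metric spaces whose Lip-norms restrict to ordinary Lipschitz seminorms on their topographies $C_0(X)$ and $C_0(Y)$. Then $\GH(X,Y)\leq 3\,\prop(\bA,\bB)$ (Theorem (\ref{three-thm})). The constant $3$ is optimal, already for finite spaces (Theorem (\ref{optimal-thm})). Without the hypothesis on the Lip-norms, there is no modulus of continuity at all.
\item Every sequence of pointed proper quantum metric spaces which converges for $\prop$ can be faithfully represented, together with its limit, on one Hilbert space, so that the local Lipschitz balls and the topographies converge strongly (Theorem (\ref{spatial-thm})). For a constant sequence, this yields the separation theorem of \cite{LatTopo}.
\item If the limit is exact and has the local lifting property, for instance if it is nuclear, then the convergence in (2) can be obtained in the operator norm. Nothing is required of the terms of the sequence. Neither condition on the limit can be dropped (Theorem (\ref{counter-thm})).
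\item On classical spaces, the hypertopology of \cite{LatTopo} is in fact finer than Gromov's topology, and the two agree at every noncompact space (Theorem (\ref{classical-thm})).
\item For compact metric spaces, $\dist_{GH}\leq 3\dist_q\leq 3\mathsf{\Lambda}^\ast$, and the constant $3$ is optimal for both quantum distances (Theorem (\ref{compact-thm})).
\end{enumerate}
Statements (2) and (3) come with no rate, and we do not characterize all the limits for which (3) holds. We do not study the construction of \cite{Lat25}.

We first recall the definitions and record two consequences of admissibility. The next section builds correspondences from tunnels and proves that the resulting constant is optimal. We then turn to the C*-algebras and their representations. The last section compares the quantum distances with the classical ones.

\section{Pointed Proper Quantum Metric Spaces and Tunnels}

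\subsection{The Gromov-Hausdorff Distance}

\begin{notation}
If $(X,\dd,x_0)$ is a pointed metric space, we write $|x|=\dd(x_0,x)$ and $X[t]=\{x\in X:|x|\leq t\}$. The Lipschitz seminorm is denoted by $\lip$. The \emph{distortion} of $\mathcal R\subseteq X\times Y$ is the supremum of $|\dd(x,x')-\dd(y,y')|$ over $(x,y),(x',y')\in\mathcal R$. A \emph{correspondence} is a subset of $X\times Y$ which projects onto both factors.
\end{notation}

\begin{definition}\label{GH-def}
Let $X$, $Y$ be pointed proper metric spaces and $r>0$. We denote by $\Delta_r(X,Y)$ the infimum of all $\delta>0$ for which $X$ and $Y$ embed isometrically in a metric space so that $\dd(x_0,y_0)\leq\delta$, each point of $X[r]$ is within $\delta$ of a point of $Y$, and each point of $Y[r]$ is within $\delta$ of a point of $X$. We set:
\[
\GH(X,Y)=\min\left\{\tfrac12,\ \inf\{\delta>0:\Delta_{1/\delta}(X,Y)<\delta\}\right\}.
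\]
\end{definition}

Here and in Definition (\ref{prop-def}), the truncation is printed in \cite{LatTopo} as a maximum. This is a misprint, since the quantities could then never vanish. The next lemma is standard \cite[Section 7.3]{BBI}.

\begin{lemma}\label{relation-lemma}
If $\mathcal R\subseteq X\times Y$ contains $(x_0,y_0)$, has distortion at most $2\delta$, and has projections containing $X[r]$ and $Y[r]$, then $\Delta_r(X,Y)\leq\delta$. Conversely, if $X=X[r]$, $Y=Y[r]$ and $\Delta_r(X,Y)<\delta$, then some correspondence containing $(x_0,y_0)$ has distortion at most $2\delta$.
\end{lemma}

\begin{proof}
For the first assertion, extend the two metrics to $X\amalg Y$ by setting $\dd(x,y)=\delta+\inf\{\dd(x,x')+\dd(y',y):(x',y')\in\mathcal R\}$. For the second, take all the pairs at distance at most $\delta$ in the ambient space.
\end{proof}

\subsection{Pointed Proper Quantum Metric Spaces}

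We follow \cite[Section 3]{LatTopo}. A \emph{Lipschitz triple} $(\A,\Lip,\M)$ consists of a C*-algebra $\A$, a densely defined seminorm $\Lip$ on the self-adjoint part of the minimal unitization of $\A$ which vanishes exactly on $\R1$, and an Abelian C*-subalgebra $\M=C_0(X)$ containing an approximate unit of $\A$. We set $\Lip=\infty$ outside of its domain. For two states of $\A$, we write:
\[
\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:a\in\sa\A,\ \Lip(a)\leq1\}.
\]

\begin{notation}
For a compact set $K\subseteq X$, let $p_K\in\M^{\ast\ast}\subseteq\A^{\ast\ast}$ be its indicator function. We denote by $\St{\A}{K}$ the set of states with $\varphi(p_K)=1$, and we set:
\[
\Loc{\A}{K}=\{a\in\sa\A:p_Kap_K=a,\ \Lip(a)<\infty\},\qquad \Loc{\A}{\star}=\bigcup_K\Loc{\A}{K}.
\]
\end{notation}

By the characterization in \cite{Lat12b}, the triple is a \emph{quantum locally compact metric space} when, for some state $\varphi$ in some $\St{\A}{K}$, the set $\{cac':\Lip(a)\leq1,\ \varphi(a)=0\}$ is totally bounded for all compactly supported $c,c'\in\M$. The \emph{Leibniz inequality} for self-adjoint $a,b$ reads:
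\[
\max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\leq\|a\|\Lip(b)+\Lip(a)\|b\|.
\]

\begin{definition}
A \emph{pointed proper quantum metric space} $\bA=(\A,\Lip,\M,x_0)$ is a quantum locally compact metric space with a point $x_0\in X$, such that $\A$ is separable, $\Lip$ is lower semicontinuous and Leibniz, $\Loc{\A}{\star}$ is dense in $\sa\A$, its intersection with $\M$ is dense in $\sa\M$, and $X$ is proper for the metric:
\[
\dd(x,x')=\sup\{|f(x)-f(x')|:f\in\sa\M,\ \Lip(f)\leq1\}.
\]
Thus $\lip\leq\Lip$ on $\sa\M$. We say that the topography is \emph{classical} when $\Lip(f)=\lip(f)$ for all compactly supported $f\in\sa\M$.
\end{definition}

\begin{example}
A Leibniz quantum compact metric space $(\mathfrak E,\Lip_{\mathfrak E})$ is regarded as a pointed proper quantum metric space with the topography $\C1$. A pointed proper metric space $X$ is identified with $(C_0(X),\lip,C_0(X),x_0)$. More generally, one may endow $C_0(X,\mathfrak E)$ with the Lip-norm $\max\{\lip(a),\sup_x\Lip_{\mathfrak E}(a(x))\}$ and the topography $C_0(X)$. All of these topographies are classical.
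\end{example}

\begin{notation}
The \emph{local Lipschitz balls} of $\bA$ are the sets:
\[
\ball r\bA=\{a\in\Loc{\A}{X[r]}:\Lip(a)\leq1,\ \|a\|\leq r\}.
\]
\end{notation}

These sets span $\Loc{\A}{\star}$, and each of them is compact. Indeed, $\ball r\bA$ is closed by lower semicontinuity. It is totally bounded since its elements satisfy $a=c(a-\varphi(a)1)c+\varphi(a)c^2$, where $c\in\M$ is compactly supported and equal to $1$ on $X[r]$.

\subsection{Tunnels}

From now on, the topographies of $\bA$ and $\bB$ are $\M_\A=C_0(X)$ and $\M_\B=C_0(Y)$, and their base points are $x_0$ and $y_0$. We gather the definitions of \cite[Section 4.1]{LatTopo} into one.

\begin{definition}\label{adm-def}
A \emph{passage} from $\bA$ to $\bB$ is a quantum locally compact metric space $(\D,\Lip_\D,\M_\D)$, with $\Lip_\D$ lower semicontinuous, together with *-epimorphisms $\pi_\A:\D\to\A$ and $\pi_\B:\D\to\B$ which map $\M_\D$ into the topographies.

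A number $\varepsilon>0$ is \emph{$r$-admissible} for the passage when there is an increasing family $(K_t)_{0<t\leq r}$ of compact subsets of the spectrum of $\M_\D$ such that the following hold for all $t\in(0,r]$, and also with $\bA$ and $\bB$ exchanged:
\begin{enumerate}
\item[(A1)] $\varphi\circ\pi_\A\in\St{\D}{K_t}$ for all $\varphi\in\St{\A}{X[t]}$;
\item[(A2)] for all $\varphi\in\St{\D}{K_t}$ there is $\psi\in\St{\A}{X[t+4\varepsilon]}$ with $\mk_{\Lip_\D}(\varphi,\psi\circ\pi_\A)\leq\varepsilon$;
\item[(A3)] for all $a\in\Loc{\A}{X[t]}$ there is $d\in\Loc{\D}{K_t}$ with $\pi_\A(d)=a$, $\Lip_\D(d)\leq\Lip_\A(a)$ and $\pi_\B(d)\in\Loc{\B}{Y[t+4\varepsilon]}$; if $a\in\M_\A$, then $d$ can be chosen with $\pi_\B(d)\in\M_\B$;
\item[(A4)] $\Lip_\B\circ\pi_\B\leq\Lip_\D$ on $\Loc{\D}{K_t}$;
\item[(A5)] $\Lip_\D$ satisfies the Leibniz inequality on $\Loc{\D}{K_t}$;
\item[(A6)] $|\pi_\A(d)(x_0)-\pi_\B(d)(y_0)|\leq\varepsilon\Lip_\D(d)$ for all $d\in\sa{\M_\D}$.
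\end{enumerate}
A passage with an $r$-admissible number is an \emph{$r$-tunnel}.
\end{definition}

\begin{definition}\label{prop-def}
The \emph{local propinquity} $\prop_r(\bA,\bB)$ is the infimum of the $r$-admissible numbers of all passages from $\bA$ to $\bB$. The \emph{topographic propinquity} is:
\[
\prop(\bA,\bB)=\min\left\{\tfrac{\sqrt2}{4},\ \inf\{\varepsilon>0:\prop_{1/\varepsilon}(\bA,\bB)<\varepsilon\}\right\}.
\]
\end{definition}

Both $\prop_r$ and $\Delta_r$ are nondecreasing in $r$. Hence convergence for $\prop$, respectively $\GH$, means convergence for every $\prop_r$, respectively every $\Delta_r$. Restricting the class of tunnels, as \cite{LatTopo} allows, can only increase the propinquity, so our two stability theorems apply to all such classes.

\begin{lemma}\label{tunnel-lemma}
Let $\varepsilon$ be $r$-admissible for a passage from $\bA$ to $\bB$. For $d\in\Loc{\D}{K_r}$, write $a=\pi_\A(d)$, $b=\pi_\B(d)$ and $l=\Lip_\D(d)$.
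\begin{enumerate}
\item We have $\bigl|\|a_+\|-\|b_+\|\bigr|\leq\varepsilon l$, $\bigl|\|a\|-\|b\|\bigr|\leq\varepsilon l$ and $\|d\|\leq\|a\|+\varepsilon l$.
\item For each $x\in X[r]$ there is a probability measure $\nu_x$ on $Y[|x|+4\varepsilon]$ such that $|a(x)-\nu_x(b)|\leq\varepsilon l$ for all $d$ as above with $a\in\M_\A$ and $b\in\M_\B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=p_{K_r}$, and let $\varphi$ be a state of $\D$ with $\varphi(d)>0$. Since $d=pdp$, the state $\varphi'=\varphi(p\,\cdot\,p)/\varphi(p)$ is well defined, lies in $\St{\D}{K_r}$, and satisfies $\varphi(d)\leq\varphi'(d)$. By (A2), we have $\varphi'(d)\leq\|a_+\|+\varepsilon l$. Hence $\|b_+\|\leq\|d_+\|\leq\|a_+\|+\varepsilon l$. We obtain (1) by replacing $d$ with $-d$ and by exchanging $\bA$ and $\bB$.

Let $t\in(0,r]$ with $t\geq|x|$. The evaluation at $x$ extends to a state $\varphi\in\St{\A}{X[t]}$. By (A1), and by (A2) for $\bB$, there is $\psi\in\St{\B}{Y[t+4\varepsilon]}$ with $\mk_{\Lip_\D}(\varphi\circ\pi_\A,\psi\circ\pi_\B)\leq\varepsilon$. The restriction of $\psi$ to $\M_\B$ is a probability measure on $Y[t+4\varepsilon]$ which satisfies the required estimate. If $x\neq x_0$ we take $t=|x|$. Otherwise we take a weak* limit point as $t\to0$.
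\end{proof}

\section{Stability of the Topographies}

\subsection{Correspondences from Tunnels}

We wish to replace each measure $\nu_x$ by a point. To select this point, we send through the tunnel a function with a conical peak at $x$.

\begin{hypothesis}\label{hyp}
The spaces $\bA$ and $\bB$ have classical topographies, $\varepsilon$ is $r$-admissible for a passage from $\bA$ to $\bB$, and $r'=\frac r2-4\varepsilon$ is positive.
\end{hypothesis}

\begin{notation}\label{hat-notation}
Let $\mathcal C$ be the set of those pairs $(\pi_\A(d),\pi_\B(d))$, with $d\in\Loc{\D}{K_r}$ and $\Lip_\D(d)\leq1$, which lie in $\M_\A\times\M_\B$. Then $\mathcal C=-\mathcal C$, and both entries of a pair in $\mathcal C$ are $1$-Lipschitz by (A4). By Lemma (\ref{tunnel-lemma}):
\begin{equation}\label{sum-eq}
\|(v+g)_+\|\leq\|(u+f)_+\|+2\varepsilon\qquad\text{for all }(u,v),(f,g)\in\mathcal C.
\end{equation}

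On both $X$ and $Y$, let $w(p)=\max\{r-|p|,0\}$. We call a function $f$ \emph{tapered} when it is $1$-Lipschitz and $|f|\leq w$. Since the topographies are classical, (A3) shows that every tapered function on $X$ or on $Y$ is an entry of a pair in $\mathcal C$.

For $x\in X[r']$, the function:
\[
u_x=\max\{w(x)-\dd(x,\cdot),\,-w\}
\]
is tapered, and $u_x(x)=w(x)>4\varepsilon$. Choose $v_x$ with $(u_x,v_x)\in\mathcal C$. Since $\nu_x(v_x)\geq w(x)-\varepsilon$, we may choose a point $\hat x\in Y$ such that:
\begin{equation}\label{hat-eq}
|\hat x|\leq|x|+4\varepsilon\quad\text{and}\quad v_x(\hat x)\geq w(x)-\varepsilon.
\end{equation}
For $y\in Y[r']$, we choose $\hat y\in X$ in the same manner.
\end{notation}

\begin{lemma}\label{peak-lemma}
Assume Hypothesis (\ref{hyp}). Let $x\in X[r']$, $y=\hat x$ and $(f,g)\in\mathcal C$.
\begin{enumerate}
\item We have $\bigl||x|-|y|\bigr|\leq6\varepsilon$.
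\item If $f$ is tapered, then $g(y)\geq f(x)-3\varepsilon$.
\item If $g(y)=\|g_+\|$, then $f(x)\geq g(y)-3\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|y|\leq|x|+4\varepsilon\leq r$. Lemma (\ref{tunnel-lemma}), with $\bA$ and $\bB$ exchanged, gives a probability measure $\nu_y$ on $X[|y|+4\varepsilon]$ with:
\[
\nu_y(u_x)\geq v_x(y)-\varepsilon\geq w(x)-2\varepsilon.
\]
Thus $u_x(p)\geq w(x)-2\varepsilon>0$ for some $p\in X[|y|+4\varepsilon]$. This forces $\dd(x,p)\leq2\varepsilon$, so $|x|\leq|y|+6\varepsilon$. This proves (1).

Let $f$ be tapered. For all $p\in X$, we have $w(x)-\dd(x,p)-f(p)\leq w(x)-f(x)$ and $-w(p)-f(p)\leq0\leq w(x)-f(x)$. Hence $\|(u_x-f)_+\|\leq w(x)-f(x)$. By Inequalities (\ref{sum-eq}) and (\ref{hat-eq}):
\[
w(x)-\varepsilon-g(y)\leq v_x(y)-g(y)\leq w(x)-f(x)+2\varepsilon,
\]
which is (2).

Last, assume $g(y)=\|g_+\|$. Then $\|f_+\|\leq g(y)+\varepsilon$ by Lemma (\ref{tunnel-lemma}). Since $f$ is $1$-Lipschitz and $w\geq0$, we get $\|(u_x+f)_+\|\leq\max\{w(x)+f(x),\,g(y)+\varepsilon\}$. Therefore:
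\[
w(x)-\varepsilon+g(y)\leq v_x(y)+g(y)\leq\max\{w(x)+f(x)+2\varepsilon,\ g(y)+3\varepsilon\}.
\]
As $w(x)>4\varepsilon$, the left-hand side exceeds $g(y)+3\varepsilon$. It is thus at most $w(x)+f(x)+2\varepsilon$, which is (3).
\end{proof}

We can now prove our first stability theorem.

\begin{theorem}\label{three-thm}
Let $\bA$ and $\bB$ be pointed proper quantum metric spaces with classical topographies $C_0(X)$ and $C_0(Y)$. If $\varepsilon<\frac r8$ is $r$-admissible for a passage from $\bA$ to $\bB$, then:
\[
\Delta_{\frac r2-4\varepsilon}(X,Y)\leq3\varepsilon.
\]
Moreover:
\[
\GH(X,Y)\leq3\,\prop(\bA,\bB).
\]
\end{theorem}

\begin{proof}
Let $\mathcal R=\{(x,\hat x):x\in X[r']\}\cup\{(\hat y,y):y\in Y[r']\}$. For all $(x,y)\in\mathcal R$ and $(f,g)\in\mathcal C$, we have:
\begin{equation}\label{peak-eq}
f\text{ is tapered and }f(x)=\|f_+\|\quad\Longrightarrow\quad g(y)\geq f(x)-3\varepsilon.
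\end{equation}
Indeed, if $y=\hat x$, this follows from Assertion (2) of Lemma (\ref{peak-lemma}). If $x=\hat y$, it is Assertion (3) with $\bA$ and $\bB$ exchanged.

Let $(x,y),(x',y')\in\mathcal R$ and $s=\frac12\dd(x,x')$. By Inequality (\ref{hat-eq}), we have $|x|,|x'|\leq\frac r2$, so $s\leq\frac r2\leq\min\{w(x),w(x')\}$. Set:
\[
f=(s-\dd(x,\cdot))_+-(s-\dd(x',\cdot))_+.
\]
Each of the two terms is $1$-Lipschitz and at most $w$, and they are never both positive at the same point. If the first is positive at $p$ and the second at $q$, then:
\[
0<f(p)-f(q)=2s-\dd(x,p)-\dd(x',q)\leq\dd(p,q).
\]
Hence $f$ is tapered. Choose $g$ with $(f,g)\in\mathcal C$. We apply Implication (\ref{peak-eq}) to $(f,g)$ at $(x,y)$, and to $(-f,-g)$ at $(x',y')$. We obtain:
\[
\dd(y,y')\geq g(y)-g(y')\geq2s-6\varepsilon=\dd(x,x')-6\varepsilon.
\]
By symmetry, $\mathcal R$ has distortion at most $6\varepsilon$. By Assertion (1) of Lemma (\ref{peak-lemma}), so does $\mathcal R\cup\{(x_0,y_0)\}$. Lemma (\ref{relation-lemma}) gives the first inequality.

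The second inequality is trivial if $\prop(\bA,\bB)\geq\frac16$. Otherwise, let $\prop(\bA,\bB)<\eta<\frac16$. Some $\varepsilon<\eta$ is $\frac1\eta$-admissible for a passage from $\bA$ to $\bB$. Since $24\eta^2<1$, we have $\frac1{2\eta}-4\varepsilon\geq\frac1{3\eta}$. Thus $\Delta_{1/(3\eta)}(X,Y)\leq3\varepsilon<3\eta$, and $\GH(X,Y)\leq3\eta$.
\end{proof}

\begin{remark}
The proof uses neither the Leibniz condition (A5) nor the condition (A6) on the base points.
\end{remark}

\subsection{Optimality}

As in Li's example \cite[Appendix 1]{Rieffel00}, we shall match certain points with averages of points. We add two ingredients. The averages are taken over cubes of large dimension, where Lipschitz functions concentrate, so that the Leibniz inequality costs almost nothing. The cubes are then linked with twists, which prevent any consistent choice of one point in each of them.

\begin{notation}\label{cube-notation}
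Let $S=\{-1,1\}^n$, seen as a group for the coordinatewise product, and let $\E$ be the average over $S$. On $S_0=S\cup\{0\}\subseteq\R^n$ we use the metric:
\[
\vartheta(s,t)=\frac2n\sum_{k=1}^n|s_k-t_k|.
\]
It is invariant under multiplication by $S$ and bounded by $4$. For $t\in S$, we have $\vartheta(t,-t)=4$ and $\vartheta(0,t)=\E\,\vartheta(\cdot,t)=2$. We set $\delta_n=\frac2{\sqrt n}$.
\end{notation}

If $g:S\to\R$ is $1$-Lipschitz, and $s^k$ denotes $s$ with the sign of its $k$-th coordinate changed, then the Fourier expansion of $g$ gives the usual Poincar\'e estimate:
\begin{equation}\label{conc-eq}
\bigl(\E|g-\E g|\bigr)^2\leq\E(g-\E g)^2\leq\sum_{k=1}^n\E\Bigl(\frac{g(s)-g(s^k)}2\Bigr)^2\leq\delta_n^2.
\end{equation}

Let $I$ be the disjoint union of $S$ and the set $S^S$ of all maps from $S$ to $S$. For $i\neq j$ in $I$, define $c_{ij}=c_{ji}\in S$ to be $j(i)$ if $i\in S$ and $j\in S^S$, and to be $1$ if $i$ and $j$ lie in the same part of $I$.

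\begin{lemma}\label{twist-lemma}
For every family $(s_i)_{i\in I}$ in $S$, there are $i\neq j$ with $s_j=-c_{ij}s_i$.
\end{lemma}

\begin{proof}
Let $j\in S^S$ be the map $i\mapsto-i\,s_i$, and take $i=s_j\in S$. Then $-c_{ij}s_i=i\,s_i^2=s_j$.
\end{proof}

Let $X=(I\times S_0)\cup\{o\}$ and $Y=(I\times S)\cup\{o\}$, both with base point $o$. In both spaces, $o$ is at distance $20$ from every other point, and $(i,s)$ is at distance $\vartheta(s,t)$ from $(i,t)$. For $i\neq j$, we set:
\begin{align*}
\dd_X((i,s),(j,t))&=10+\vartheta(c_{ij}s,t),\\
\dd_Y((i,s),(j,t))&=12+\vartheta(c_{ij}s,t).
\end{align*}
These formulas are symmetric since $c_{ij}^2=1$. They define metrics, because multiplication by $c_{ij}$ is an isometry for $\vartheta$, and because the distances between different cubes lie in $[10,16]$.

\begin{proposition}\label{example-prop}
Every correspondence between $X$ and $Y$ has distortion at least $6$. There is a passage from $X$ to $Y$ for which $1+\delta_n$ is $r$-admissible for all $r>0$.
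\end{proposition}

\begin{proof}
Suppose that a correspondence has distortion less than $6$, and let $y_i$ correspond to $(i,0)$. For $i\neq j$, we have $4<\dd_Y(y_i,y_j)<16$. Hence no $y_i$ equals $o$, and no two of them lie in the same cube. As $I$ is finite, each cube of $Y$ contains exactly one of them. By Lemma (\ref{twist-lemma}), two of them are at distance $16$, a contradiction.

Let $\varepsilon=1+\delta_n$ and $\D=\M_\D=C(X)\oplus C(Y)$, with the coordinate projections. Regarding $Y$ as a subset of $X$, set:
\begin{align*}
\mathsf N(f,g)&=\max\Bigl\{\max_{y\in Y}|f(y)-g(y)|,\ \max_{i\in I}\E\,|f(i,0)-g(i,\cdot)|\Bigr\},\\
\Lip_\D(f,g)&=\max\{\lip_X(f),\ \lip_Y(g),\ \varepsilon^{-1}\mathsf N(f,g)\}.
\end{align*}
The seminorm $\Lip_\D$ is Leibniz and vanishes exactly on the constants. As $\D$ is finite dimensional, we have a passage. Let $K_t$ consist of the two base points for $t<20$, and let $K_t=X\amalg Y$ for $t\geq20$. Conditions (A1), (A4), (A5) and (A6) are immediate.

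For $\mk_{\Lip_\D}$, the two copies of each $y\in Y$ are within $\varepsilon$ of each other, and $(i,0)$ is within $\varepsilon$ of the uniform measure on the $i$-th cube of $Y$. Condition (A2) follows by convexity.

For $t<20$, Condition (A3) concerns only the multiples of the indicator function $1_o$, and we lift $1_o$ to $(1_o,1_o)$. For $t\geq20$, we lift constants to constants, and by homogeneity it remains to lift $1$-Lipschitz functions to the unit ball of $\Lip_\D$.

If $f$ is $1$-Lipschitz on $X$, set $g(o)=f(o)$ and $g(i,s)=\frac12(f(i,s)+f(i,0))$. Then $g$ is $1$-Lipschitz on $Y$ and $\mathsf N(f,g)\leq1$.

If $g$ is $1$-Lipschitz on $Y$, extend it to $\tilde g$ on $X$ by $\tilde g(i,0)=\E\,g(i,\cdot)$. We claim that:
\[
|\tilde g(p)-\tilde g(q)|\leq\dd_X(p,q)+2\qquad\text{for all }p,q\in X.
\]
This is clear for $p,q\in Y$. For $p=(i,0)$ and $q\in Y$, it follows by averaging, since $\E\,\dd_X((i,\cdot),q)=\dd_X(p,q)$. For $p=(i,0)$ and $q=(j,0)$, it follows by averaging the inequality $|g(i,s)-g(j,c_{ij}s)|\leq12$. Consequently, the function:
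\[
f(p)=1+\min_{q\in X}\bigl(\tilde g(q)+\dd_X(p,q)\bigr)
\]
is $1$-Lipschitz and satisfies $|f-\tilde g|\leq1$. By Inequality (\ref{conc-eq}), we get $\mathsf N(f,g)\leq1+\delta_n=\varepsilon$.
\end{proof}

\begin{theorem}\label{optimal-thm}
For all $n\geq1$ and $\lambda\in(0,\frac1{10}]$, there are finite pointed metric spaces $X$, $Y$ with:
\[
\GH(X,Y)\geq3\lambda\quad\text{and}\quad\prop(X,Y)\leq\Bigl(1+\frac2{\sqrt n}\Bigr)\lambda.
\]
Thus the constant $3$ in Theorem (\ref{three-thm}) is optimal, at all small scales.
\end{theorem}

\begin{proof}
Multiply the metrics of Proposition (\ref{example-prop}) by $\lambda$. Then $(1+\delta_n)\lambda$ is $r$-admissible for all $r$, which gives the second inequality. If $\delta<3\lambda$, then $\frac1\delta\geq20\lambda$. So $\Delta_{1/\delta}(X,Y)<\delta$ would give, by Lemma (\ref{relation-lemma}), a correspondence of distortion less than $6\lambda$, and there is none.
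\end{proof}

The hypothesis of Theorem (\ref{three-thm}) cannot be removed, even for one of the two spaces.

\begin{proposition}
For all $n\geq4$, there are a pointed proper quantum metric space $\bA$ with topography $C(X)$ and a finite pointed metric space $Y$ such that $\prop(\bA,Y)\leq\delta_n$ and $\GH(X,Y)\geq\frac1{20}$.
\end{proposition}

\begin{proof}
Let $Y=S\cup\{o\}$, with the metric $\vartheta$ on $S$ and with the base point $o$ at distance $20$ from all of $S$. Let $X=Y\cup\{0\}$ and $\bA=(C(X),\Lip,C(X),o)$, where:
\[
\Lip(f)=\max\bigl\{\lip(f|_Y),\ \tfrac1{20}|f(0)-f(o)|,\ \delta_n^{-1}\E\,|f-f(0)|\bigr\}.
\]
This seminorm is Leibniz. By Inequality (\ref{conc-eq}), a function $g$ on $Y$ extends with $\Lip(g)=\lip(g)$ if we set $g(0)=\E g$. Moreover, the point $0$ is within $\delta_n$ of the uniform measure on $S$. Hence $\delta_n$ is $r$-admissible, for all $r$, for the passage $(C(X),\Lip,C(X))$ with the identity and the restriction map; here $K_t=\{o\}$ for $t<20$ and $K_t=X$ otherwise.

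For the metric induced by $\Lip$ on $X$, we have $\dd(0,s)\leq2+\delta_n\leq3$ for $s\in S$, and $o$ is at distance $20$ from all other points. A correspondence containing $(o,o)$ and of distortion less than $1$ would match $0$ with some $s\in S$, and $-s$ with some $p\in S_0$. This is impossible, since $\vartheta(s,-s)-\dd(0,p)\geq1$. So $\Delta_r(X,Y)\geq\frac12$ for $r\geq20$, which concludes the proof.
\end{proof}

\section{Stability of the C*-algebras}

In this section the topographies are arbitrary. We abbreviate ``unital completely positive'' as u.c.p. We recall from \cite{BO} that a unital C*-algebra is \emph{exact} if and only if its faithful unital representations are pointwise norm limits of u.c.p.\ maps which factor, by u.c.p.\ maps, through matrix algebras. It has the \emph{local lifting property} when each u.c.p.\ map from it to a quotient of a unital C*-algebra has a u.c.p.\ lift on each finite dimensional operator subsystem. A general C*-algebra has either property when the algebra obtained by adjoining a unit does. Nuclear C*-algebras have both.

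\subsection{Asymptotic Embeddings}

\begin{definition}
Let $\A$ and $\A_n$ be separable C*-algebras, and let $\theta:\A\to\prod\A_n/\bigoplus\A_n$ be a *-morphism. We write $b_n\rightsquigarrow a$ when the bounded sequence $(b_n)$ represents $\theta(a)$. We call $\theta$ an \emph{asymptotic embedding} when $b_n\rightsquigarrow a$ implies $\lim\|b_n\|=\|a\|$.
\end{definition}

\begin{notation}
Let $(\xi_k)_{k\geq1}$ be the canonical basis of $\ell^2$. For a bounded operator $T$ on $\ell^2$, we set $\|T\|_s=\sum_k2^{-k}\|T\xi_k\|$. This norm induces the strong operator topology on bounded sets.
\end{notation}

The arguments of this subsection adapt the dilation and absorption techniques used for continuous fields and quasidiagonal algebras; compare \cite{HR95,Blanchard97,Dadarlat99}. We give the proofs since we need versions with no hypothesis on the algebras $\A_n$.

\begin{lemma}\label{ucp-lemma}
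Let $\theta$ be a unital asymptotic embedding, and let $\alpha:\A\to M_k(\C)$ be u.c.p. There are u.c.p.\ maps $\alpha_n:\A_n\to M_k(\C)$ such that $\alpha_n(b_n)\to\alpha(a)$ whenever $b_n\rightsquigarrow a$.
\end{lemma}

\begin{proof}
Assume first that $k=1$. If $b_n\rightsquigarrow a$ are self-adjoint, then adding a large scalar shows that $\max\Sp(b_n)\to\max\Sp(a)$. Given self-adjoint $b_n^j\rightsquigarrow a^j$ for $j=1,\ldots,m$, consider the compact convex sets:
\[
W_n=\{(\varphi(b_n^1),\ldots,\varphi(b_n^m)):\varphi\text{ a state of }\A_n\}\subseteq\R^m,
\]
and the analogous set $W$ for $\A$. The support function of $W_n$ is $t\mapsto\max\Sp(\sum t_jb_n^j)$. These functions converge pointwise to the support function of $W$, so $W_n\to W$ for the Hausdorff distance. A diagonal argument over a dense sequence of $\sa\A$ gives the required states.

For general $k$, the amplification of $\theta$ to $M_k(\A)$ is an asymptotic embedding, since along every subsequence it is an injective *-morphism, hence an isometry. The formula $[a_{ij}]\mapsto\frac1k\sum_{i,j}\alpha(a_{ij})_{ij}$ identifies the completely positive maps into $M_k(\C)$ with the positive functionals on $M_k(\A)$ \cite[Theorem 6.1]{Paulsen}. So the first case gives completely positive maps $\alpha_n'$ with $\alpha_n'(b_n)\to\alpha(a)$. Since $\alpha_n'(1)\to1$, we may conjugate by $\alpha_n'(1)^{-1/2}$ for $n$ large.
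\end{proof}

\begin{proposition}\label{rep-prop}
Let $\theta$ be an asymptotic embedding. There are faithful representations $\rho$ of $\A$ and $\rho_n$ of $\A_n$ on $\ell^2$, possibly degenerate, such that $\|\rho_n(b_n)-\rho(a)\|_s\to0$ whenever $b_n\rightsquigarrow a$. If $\A$ is exact and has the local lifting property, then they can be chosen so that $\|\rho_n(b_n)-\rho(a)\|\to0$ whenever $b_n\rightsquigarrow a$.
\end{proposition}

\begin{proof}
Adjoining a new unit to every algebra preserves the injectivity of $\theta$ along each subsequence. We may thus assume that the algebras and $\theta$ are unital. Let $\rho$ be a faithful unital representation of $\A$ on $\ell^2$ which is unitarily equivalent to its countably infinite multiple $\rho^\infty$.

The map $\rho$ is a pointwise limit, for $\|\cdot\|_s$, of compositions $\beta_m\circ\alpha_m$ of u.c.p.\ maps through matrix algebras: take for $\alpha_m$ the compression of $\rho$ by the projection $P_m$ on the span of $\xi_1,\ldots,\xi_m$, and $\beta_m(x)=x+x_{11}(1-P_m)$. If $\A$ is exact, we choose instead such compositions converging in norm. We apply Lemma (\ref{ucp-lemma}) to each $\alpha_m$, and let $m$ tend to infinity slowly with $n$. As $\A$ is separable, we get u.c.p.\ maps $\psi_n:\A_n\to B(\ell^2)$ such that $b_n\rightsquigarrow a$ implies $\psi_n(b_n)\to\rho(a)$ strongly, and in norm if $\A$ is exact.

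By Stinespring's theorem, $\psi_n=V_n^\ast\sigma_n(\cdot)V_n$, where $V_n$ is an isometry and $\sigma_n$ is a unital representation on a separable space $\mathscr H_n$. Adding a summand, we may take $\sigma_n$ faithful. If $b_n\rightsquigarrow a$ and $\xi\in\ell^2$, then:
\begin{multline}\label{dilation-eq}
\|\sigma_n(b_n)V_n\xi-V_n\rho(a)\xi\|^2\\
=\langle\psi_n(b_n^\ast b_n)\xi,\xi\rangle-2\Re\langle\psi_n(b_n)\xi,\rho(a)\xi\rangle+\|\rho(a)\xi\|^2\longrightarrow0.
\end{multline}
Let $U_n:\ell^2\to\mathscr H_n$ be a unitary which agrees with $V_n$ on $\xi_1,\ldots,\xi_n$. Then $\rho_n=U_n^\ast\sigma_n(\cdot)U_n$ satisfies the first assertion.

Now let $\A$ be exact with the local lifting property. Choose increasing finite dimensional operator systems with dense union in $\A$. Lift $\theta$ on each of them, compose the $n$-th coordinate of the lift with $\sigma_n$, and extend to $\A$ by Arveson's theorem. A diagonal argument gives u.c.p.\ maps $\gamma_n:\A\to B(\mathscr H_n)$ with $\|\gamma_n(a)-\sigma_n(b_n)\|\to0$ whenever $b_n\rightsquigarrow a$. In particular, $(\gamma_n)$ is asymptotically multiplicative, pointwise in norm.

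For two sequences of u.c.p.\ maps on $\A$, write $\gamma_n\sim\gamma_n'$ when there are unitaries $U_n$ with $\|U_n^\ast\gamma_n(a)U_n-\gamma_n'(a)\|\to0$ for all $a$. This equivalence relation is compatible with direct sums and infinite multiples.

Suppose that $(\gamma_n')$ and $(\gamma_n'')$ are asymptotically multiplicative, and that there are isometries $W_n$ with $\|W_n^\ast\gamma_n'(a)W_n-\gamma_n''(a)\|\to0$ for all $a$. The computation in Equation (\ref{dilation-eq}) gives $\|\gamma_n'(a)W_n-W_n\gamma_n''(a)\|\to0$. Applying this to $a$ and $a^\ast$, we get $\gamma_n'\sim\gamma_n''\oplus\zeta_n$, where $\zeta_n$ is the compression of $\gamma_n'$ to the complement of the range of $W_n$. Taking infinite multiples, we conclude that:
\begin{equation}\label{absorb-eq}
(\gamma_n')^\infty\sim(\gamma_n')^\infty\oplus(\gamma_n'')^\infty.
\end{equation}

Relation (\ref{absorb-eq}) applies to $\gamma_n$ and $\rho$, with the isometries $V_n$. So $\gamma_n^\infty\sim\gamma_n^\infty\oplus\rho$. It also applies to $\lambda_n\oplus\rho$ and $\gamma_n$, where $\lambda_n$ is a Stinespring dilation of $\gamma_n$ on a separable space. Since $\rho$ is faithful and its range contains no nonzero compact operator, Voiculescu's theorem \cite{Voiculescu76} gives $\lambda_n\oplus\rho\sim\rho$. So $\rho\sim\rho\oplus\gamma_n^\infty$. Therefore $\gamma_n^\infty\sim\rho$. If the unitaries $U_n$ implement this relation, then $\rho_n=U_n^\ast\sigma_n^\infty(\cdot)U_n$ satisfies the second assertion.
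\end{proof}

\subsection{Spatial Realization of Convergence}

We now prove our second stability theorem.

\begin{theorem}\label{spatial-thm}
Let $(\bA_n)$ be a sequence of pointed proper quantum metric spaces which converges to $\bA$ for $\prop$. There are faithful representations $\rho$ of $\A$ and $\rho_n$ of $\A_n$ on $\ell^2$ such that, for all $r,\eta>0$ and all $n$ large enough:
\begin{enumerate}
\item for each $a\in\ball r\bA$ there is $b\in\ball{r+\eta}{\bA_n}$, and for each $b\in\ball r{\bA_n}$ there is $a\in\ball{r+\eta}\bA$, such that:
\[
\|\rho(a)-\rho_n(b)\|_s\leq\eta\quad\text{and}\quad\bigl|\|a\|-\|b\|\bigr|\leq\eta;
\]
\item if the given element in (1) lies in the topography, then the other one can be chosen in the topography, and their values at the base points differ by at most $\eta$.
\end{enumerate}
If $\A$ is exact and has the local lifting property, in particular if $\A$ is nuclear, then the theorem holds with the operator norm in place of $\|\cdot\|_s$.
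\end{theorem}

\begin{proof}
We may discard finitely many terms. We then have passages from $\bA$ to $\bA_n$, with maps $\pi_n:\D_n\to\A$ and $\pi_n':\D_n\to\A_n$, and with $r_n$-admissible numbers $\varepsilon_n$, where $r_n\to\infty$ and $\varepsilon_n\to0$. Let $\mathcal V_n=\Loc{\D_n}{K_{r_n}}$.

Let $\mathcal V$ be the space of sequences $(d_n)$ with $d_n\in\mathcal V_n$, such that $\sup_n\Lip_{\D_n}(d_n)<\infty$ and $\pi_n(d_n)$ converges in $\A$. By Lemma (\ref{tunnel-lemma}), such a sequence is bounded in norm, and:
\[
\lim_n\|\pi_n'(d_n)\|=\bigl\|\lim_n\pi_n(d_n)\bigr\|.
\]
By (A5), the space $\mathcal V$ is closed under the Jordan and Lie products. By (A3), every element of $\Loc{\A}{\star}$ is of the form $\lim\pi_n(d_n)$. Sending $\lim\pi_n(d_n)$ to the class of $(\pi_n'(d_n))$ thus defines an isometric Jordan-Lie morphism on a dense subalgebra of $\sa\A$. It extends by continuity and linearity to a *-morphism $\theta$. By density and the C*-identity, $\theta$ is an asymptotic embedding. Let $\rho$ and $\rho_n$ be given by Proposition (\ref{rep-prop}), and let $\|\cdot\|_\bullet$ be $\|\cdot\|_s$ or the operator norm, as the case may be.

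We claim that, for all $R>0$:
\begin{equation}\label{uniform-eq}
\sup\bigl\{\|\rho(\pi_n(d))-\rho_n(\pi_n'(d))\|_\bullet: d\in\mathcal V_n,\ \Lip_{\D_n}(d)\leq1,\ \pi_n(d)\in\ball R\bA\bigr\}\longrightarrow0.
\end{equation}
Otherwise, along a subsequence, there are such elements $d_n$ for which the norm stays away from $0$. Since $\ball R\bA$ is compact, we may assume that $\pi_n(d_n)$ converges to some $a\in\ball R\bA$. Using lifts of $a$ for the remaining large indices, we complete $(d_n)$ to an element of $\mathcal V$. Then $\pi_n'(d_n)\rightsquigarrow a$, so $\rho_n(\pi_n'(d_n))$ and $\rho(\pi_n(d_n))$ both converge to $\rho(a)$. This is a contradiction.

Now let $n$ be so large that $r_n\geq r$, that $5\varepsilon_n\leq\eta$, and that the supremum in Expression (\ref{uniform-eq}) is at most $\eta$ for $R=r+\eta$. Lift the given element of $\ball r\bA$ or $\ball r{\bA_n}$ to $d\in\mathcal V_n$ by (A3), and let $a=\pi_n(d)$ and $b=\pi_n'(d)$. Assertion (1) follows from (A3), (A4) and Lemma (\ref{tunnel-lemma}). If the given element lies in the topography, then (A3) lets us assume that both $a$ and $b$ do. By Lemma (\ref{tunnel-lemma}), the number $a(x_0)$ is then within $\varepsilon_n$ of an average of the $1$-Lipschitz function $b$ over the ball of radius $4\varepsilon_n$ around the base point. This gives (2).
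\end{proof}

\begin{remark}
Theorem (\ref{spatial-thm}) contains the separation theorem of \cite{LatTopo}. If $\prop(\bA,\bB)=0$, apply it to the constant sequence $\bB$, and fix a free ultrafilter $\omega$. For $b\in\ball r\bB$, choose elements $a_n$ by (1), with errors tending to $0$. By compactness, they converge along $\omega$ to some $a\in\ball{r+1}\bA$. Moreover $\|a\|=\|b\|$, and $\rho_n(b)\to\rho(a)$ strongly along $\omega$. Hence $h=\rho^{-1}\circ\lim_\omega\rho_n$ is an isometric *-morphism from $\B$ to $\A$. In the same way, each $a\in\ball r\bA$ is the image of some $b\in\ball{r+1}\bB$. So $h$ is a *-isomorphism which preserves the locally supported elements and their Lip-norms. By (2), it preserves the topographies and the base points.
\end{remark}

\subsection{Obstructions to Norm Convergence}

The obstructions we use, failure of exactness and failure of quasidiagonality, are those found by Kerr and Li \cite[Section 5]{KerrLi}. To exhibit them for the propinquity, we need Lip-norms and tunnels which satisfy the Leibniz inequality exactly. We rely on a theorem of Rieffel \cite{Rieffel11}: if $\U'$ is a unital C*-subalgebra of a unital C*-algebra, then for all $y,z$ in the latter:
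\begin{equation}\label{Rieffel-eq}
\dist(yz,\U')\leq\dist(y,\U')\|z\|+\|y\|\dist(z,\U').
\end{equation}

\begin{notation}
Let $\U=C^\ast(\mathbb F_2)$, and let $\Gamma$ be the set of real and imaginary parts of its two generators. For a self-adjoint element $x$ of a unital C*-algebra, let $\|x\|_0=\dist(x,\R1)$, and let $x^\circ\in x+\R1$ be the element of norm $\|x\|_0$. For nonscalar self-adjoint $y,z$, we call the real and imaginary parts of $y^\circ z^\circ/(\|y\|_0+\|z\|_0)$ the \emph{reduced products} of $y$ and $z$.

Let $q:\U\to\mathfrak E$ be a nonzero *-epimorphism. We call a subset of $\sa{\mathfrak E}$ \emph{saturated} when it is closed, convex and symmetric, contains $\R1$ and $q(\Gamma)$, and is closed under reduced products. Let $\K(q)$ be the smallest saturated set. It is contained in the saturated set $\{x:\|x\|_0\leq1\}$.
\end{notation}

The gauge $\Lip$ of a saturated set is lower semicontinuous and Leibniz. Indeed, if $y=s1+y^\circ$ and $z=t1+z^\circ$ lie in the set, then the real and imaginary parts of $yz$ have gauge at most $|s|+|t|+\|y\|_0+\|z\|_0=\|y\|+\|z\|$, and the general case follows by homogeneity. The domain of $\Lip$ is thus a Jordan-Lie algebra containing $q(\Gamma)$, so it is dense. If the set is totally bounded modulo $\R1$, then $(\mathfrak E,\Lip)$ is a Leibniz quantum compact metric space by \cite{Rieffel98}.

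\begin{lemma}\label{envelope-lemma}
Let $(F_m)$ be an increasing sequence of compact convex symmetric subsets of $\sa\U$ which contain $\Gamma$ and have dense union. Set $e_m(x)=\dist(x,q(F_m)+\R1)$. Then:
\[
\lim_{m\to\infty}\ \sup_q\ \sup_{x\in\K(q)}e_m(x)=0.
\]
\end{lemma}

\begin{proof}
If $x$ is a reduced product of $y,z\in\K(q)$, we write:
\[
\alpha=\frac{\|z\|_0}{\|y\|_0+\|z\|_0}\quad\text{and}\quad h=\alpha\|y\|_0=(1-\alpha)\|z\|_0,
\]
so that $\|x\|\leq h$. We claim that for all $m$ and $\eta>0$ there is $m'$ such that, for all $q,x,y,z$ as above:
\begin{equation}\label{claim-eq}
e_{m'}(x)\leq\alpha\,e_m(y)+(1-\alpha)\,e_m(z)+\eta.
\end{equation}
If not, choose $q_k,x_k,y_k,z_k$ which violate this inequality for $m'=k$. Then $\|x_k\|>\eta$, so $\|y_k\|_0$ and $\|z_k\|_0$ lie in $[\eta,1]$. Let $x,y,z$ be the classes of $(x_k)$, $(y_k^\circ)$, $(z_k^\circ)$ in the ultraproduct of the ranges of the $q_k$ along a free ultrafilter $\omega$, and let $\U'$ be the image of $\U$ there. As $F_m$ is compact, we have $\dist(y,\U')\leq\lim_\omega e_m(y_k)$, and likewise for $z$. By Inequality (\ref{Rieffel-eq}):
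\[
\dist(x,\U')\leq\lim_\omega\bigl(\alpha_ke_m(y_k)+(1-\alpha_k)e_m(z_k)\bigr).
\]
On the other hand, $\lim_\omega e_k(x_k)\leq\dist(x,\U')$, because $\bigcup_kF_k$ is dense. This contradiction proves the claim.

Fix $\kappa\in(0,1]$. Let $c_m$ be the supremum of $e_m(x)+\kappa\|x\|_0$ over all $q$ and all $x\in\K(q)$. The sequence $(c_m)$ decreases to some $c\leq2$. Let $m,\eta,m'$ be as in the claim, let $x$ be a reduced product, and let $v=e_{m'}(x)+\kappa\|x\|_0$. Then $v\leq2h$. Since $\alpha\|y\|_0+(1-\alpha)\|z\|_0=2h$, Inequality (\ref{claim-eq}) gives:
\[
v\leq(c_m-2\kappa h)+\eta+\kappa h\leq c_m+\eta-\tfrac\kappa2v.
\]
By minimality, $\K(q)$ is the closed convex symmetric hull of $\R1$, $q(\Gamma)$ and the reduced products of its own elements. The function $e_{m'}+\kappa\|\cdot\|_0$ is continuous, convex and even, and it is at most $\kappa$ on $\R1\cup q(\Gamma)$. Hence:
\[
c\leq c_{m'}\leq\max\Bigl\{\kappa,\ \frac{c_m+\eta}{1+\kappa/2}\Bigr\}.
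\]
Letting $m\to\infty$ and $\eta\to0$, we get $c\leq\kappa$. As $\kappa$ is arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{sequence-lemma}
Let $q:\U\to\A$ and $q_n:\U\to\A_n$ be nonzero *-epimorphisms with $\|q_n(f)\|\to\|q(f)\|$ for all $f\in\U$. Assume that $\ker q\subseteq\ker q_n$ for all $n$, or that $\ker q_n\subseteq\ker q$ for all $n$. Then $\A$ and the $\A_n$ can be made into Leibniz quantum compact metric spaces so that a subsequence of $(\A_n)$ converges to $\A$ for $\prop$.
\end{lemma}

\begin{proof}
Fix a free ultrafilter $\omega$, and embed $\A$ in the ultraproduct of the $\A_n$ by $q(f)\mapsto(q_n(f))$. Let $\K$ be the set of classes of bounded sequences $x_n\in\K(q_n)$. By Lemma (\ref{envelope-lemma}), the set $\K$ is contained in $\sa\A$, and $\K$ and each $\K(q_n)$ are totally bounded modulo $\R1$. Thus:
\[
\K=\{q(f):f\in\sa\U,\ \lim\nolimits_\omega\dist(q_n(f),\K(q_n))=0\}.
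\]
This set is closed, and it is saturated since reduced products pass to the ultraproduct. We endow $\A$ and $\A_n$ with the gauges of $\K$ and $\K(q_n)$.

Let $j_n:\mathfrak E_n\to\mathfrak E_n'$ be the canonical *-epimorphism from $\A$ to $\A_n$, or from $\A_n$ to $\A$. Let $\K_n$ and $\K_n'$ be the unit balls of the Lip-norms $\Lip_n$ and $\Lip_n'$ of its domain and codomain. Let $\eta_n$ be the larger of the Hausdorff distance between $j_n(\K_n)$ and $\K_n'$ and of:
\[
\sup_{e\in\K_n}\bigl(\max\Sp(e)-\max\Sp(j_n(e))\bigr).
\]
We claim that $\lim_\omega\eta_n=0$. By translation, it is enough to test both quantities on sequences of contractions. A sequence of contractions $x_n\in\K(q_n)$ represents some $q(f)\in\K$, and we then set $a_n=q(f)$. A sequence of contractions $a_n\in\K$ converges along $\omega$ to some $q(f)\in\K$, which is represented by some $x_n\in\K(q_n)$. In both cases, $\|a_n-q(f)\|+\|x_n-q_n(f)\|\to0$ along $\omega$. The claim follows, since $j_n$ maps one of $q(f)$, $q_n(f)$ to the other, and since $\max\Sp(q_n(f))\to\max\Sp(q(f))$.

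For $\eta>\eta_n$, endow $\D=\mathfrak E_n\oplus\mathfrak E_n'$ with the topography $\C1$ and the Leibniz Lip-norm:
\[
\Lip_\D(e,e')=\max\{\Lip_n(e),\ \Lip_n'(e'),\ \eta^{-1}\|j_n(e)-e'\|\}.
\]
Condition (A3) holds by the choice of $\eta$. If $\Lip_\D(d)\leq1$ and $\pi$ is either coordinate projection, then $\max\Sp(d)\leq\max\Sp(\pi(d))+2\eta$. So for any state $\varphi$ of $\D$, the minimax theorem gives:
\[
\min_\psi\mk_{\Lip_\D}(\varphi,\psi\circ\pi)=\sup_{\Lip_\D(d)\leq1}\bigl(\varphi(d)-\max\Sp(\pi(d))\bigr)\leq2\eta.
\]
This is (A2), and the other conditions are immediate. Hence $2\eta$ is $r$-admissible for all $r$.
\end{proof}

\begin{theorem}\label{counter-thm}
Let $\A$ be either $C^\ast(\mathbb F_2)$, which has the local lifting property, or $C^\ast_{\mathrm{red}}(\mathbb F_2)$, which is exact. There is a sequence of Leibniz quantum compact metric spaces which converges for $\prop$ to a space with underlying algebra $\A$, and for which no faithful representations satisfy Assertion (1) of Theorem (\ref{spatial-thm}) in the operator norm.
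\end{theorem}

\begin{proof}
If such representations exist for a sequence $(\bA_n)$, then by density, for each $a\in\A$ there are $b_n\in\A_n$ with $\|\rho_n(b_n)-\rho(a)\|\to0$.

Let $\A=\U$. By \cite{Choi80}, there are *-epimorphisms $q_n$ onto finite dimensional algebras $\A_n$ with $\|q_n(f)\|\to\|f\|$ for all $f$. We apply Lemma (\ref{sequence-lemma}). By Arveson's theorem, there are completely positive contractive projections $\Phi_n$ from $B(\ell^2)$ onto $\rho_n(\A_n)$. Then $\Phi_n\circ\rho\to\rho$ pointwise in norm. So $\U$ would be exact, which it is not \cite{Wassermann76}.

Let $\A=C^\ast_{\mathrm{red}}(\mathbb F_2)$, and let $q$ be the regular representation. By \cite{HT05}, there are unital finite dimensional representations $\chi_n$ of $\U$ with $\|\chi_n(f)\|\to\|q(f)\|$ for all $f$. We apply Lemma (\ref{sequence-lemma}) to $q_n=q\oplus\chi_n$ and $\A_n=q_n(\U)$. Extend the *-morphism $\rho_n(q_n(f))\mapsto\chi_n(f)$ to a completely positive contraction $\Phi_n$ on $B(\ell^2)$. The matrix-valued maps $\phi_n=\Phi_n\circ\rho$ are asymptotically multiplicative in norm.

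Since $1\in\ball1{\bA_n}$, there are $a_n\in\sa\A$ with $\|a_n\|\to1$ and $\|\phi_n(a_n)-1\|\to0$. By positivity, $\|\phi_n(1)-1\|\to0$. Composing $\phi_n$ with the normalized trace and taking a limit point, we obtain an amenable trace on $C^\ast_{\mathrm{red}}(\mathbb F_2)$. This is impossible since $\mathbb F_2$ is not amenable \cite[Theorem 6.2.7 and Proposition 6.3.2]{BO}.
\end{proof}

\section{Comparison}

\subsection{Classical Gromov-Hausdorff Distance}

Theorem (\ref{three-thm}) bounds the propinquity from below. We complement it with an upper bound, in the spirit of the extension results of \cite[Section 2.3]{LatTopo}.

\begin{proposition}\label{upper-prop}
Let $X$, $Y$ be pointed proper metric spaces, $r,R>0$, and $\Delta_R(X,Y)<\delta$. Assume that either:
\begin{enumerate}
\item $\delta\leq r$, and each of $X$, $Y$ has a point $p$ with $r<|p|\leq R-2r$; or
\item $X=X[R]$ and $Y=Y[R]$.
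\end{enumerate}
Then $\prop_r(X,Y)\leq2\delta$.
\end{proposition}

\begin{proof}
Embed $X$ and $Y$ in a metric space as in Definition (\ref{GH-def}). Extend their metrics to $W=X\amalg Y$ by $\dd_W(x,y)=\dd(x,y)+\delta$. Then $W$ is proper, and $(C_0(W),\lip,C_0(W))$ is a passage for the restriction maps. Let $\varepsilon=2\delta$ and $K_t=X[t+2\delta]\amalg Y[t+2\delta]$. Conditions (A1), (A4), (A5) and (A6) are clear.

In both cases, $Y[t+2\delta]\subseteq Y[R]$ for $t\leq r$. So each point of $K_t$ is within $\varepsilon$, for $\dd_W$, of a point of $X[t+4\delta]$. Condition (A2) follows by convexity and weak* compactness.

Let $f$ be $l$-Lipschitz on $X$ and null outside of $X[t]$. Let $x\in X[t]$ and $y\in Y$ with $|y|>t+2\delta$. If $|y|\leq R$, choose $x'\in X$ with $\dd(x',y)\leq\delta$. Then $|x'|>t$, so $|f(x)|\leq l\,\dd(x,x')\leq l\,\dd_W(x,y)$. If $|y|>R$, we are in the first case, and:
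\[
|f(x)|\leq l\,\dd(x,p)\leq l(R-r)\leq l(|y|-|x|)\leq l\,\dd_W(x,y).
\]
So $f$ remains $l$-Lipschitz when extended by $0$ to $Y\setminus Y[t+2\delta]$. By McShane's theorem \cite{McShane34}, it then has an $l$-Lipschitz extension to $W$, which proves (A3). The argument is symmetric in $X$ and $Y$.
\end{proof}

\begin{theorem}\label{classical-thm}
A sequence $(X_n)$ of pointed proper metric spaces converges to a pointed proper metric space $X$ for $\prop$ if and only if $\GH(X_n,X)\to0$ and, in case $X$ is compact, $\limsup_n\operatorname{diam}(X_n)<\infty$. Moreover, if $X$ and $Y$ are connected and noncompact, then:
\[
\tfrac13\GH(X,Y)\leq\prop(X,Y)\leq3\,\GH(X,Y).
\]
\end{theorem}

\begin{proof}
If $\prop(X_n,X)\to0$, then $\GH(X_n,X)\to0$ by Theorem (\ref{three-thm}). Suppose also that $X=X[r]$ for some $r$. For $n$ large, some $\varepsilon\leq1$ is $r$-admissible for a passage from $X$ to $X_n$. By (A3), the unit of $C(X)$ has a lift of Lip-norm $0$, which must be a unit of $\D$. Its image is the constant function $1$ on $X_n$, and it is supported in $X_n[r+4]$. So $X_n=X_n[r+4]$.

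Conversely, let $\GH(X_n,X)\to0$ and fix $r>0$. If $X$ is not compact, choose $p\in X$ with $|p|>r+1$, and let $R=|p|+2r+1$. If $\Delta_R(X_n,X)<\delta\leq\min\{r,\frac12\}$, then $X_n$ has a point $p_n$ with $\bigl||p_n|-|p|\bigr|\leq1$. So the first case of Proposition (\ref{upper-prop}) shows that $\prop_r(X_n,X)\to0$. If $X$ is compact and the diameters are eventually bounded, we use the second case.

Last, let $X$ and $Y$ be connected and noncompact, so that $|\cdot|$ takes all nonnegative values on both. Only the upper bound is left to prove, and we may assume $\GH(X,Y)<\frac12$. Let $\GH(X,Y)<\delta<\frac12$ and $3\delta<\eta<2$. The first case of Proposition (\ref{upper-prop}) applies with $R=\frac1\delta$ and $r=\frac1\eta$. Hence $\prop_{1/\eta}(X,Y)\leq2\delta<\eta$, and $\prop(X,Y)\leq\eta$.
\end{proof}

\begin{remark}
The spaces $\{0,n\}\subseteq\R$, pointed at $0$, converge to a point for $\GH$, but not for $\prop$. The statement in \cite[Theorem 6.1.1]{LatTopo} that Gromov-Hausdorff convergence implies convergence for $\prop$ therefore needs the condition on diameters when the limit is compact.
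\end{remark}

\subsection{Rieffel's Distance and the Dual Propinquity}

For compact metric spaces, $\dist_{GH}$ is half the infimum of the distortions of correspondences \cite[Theorem 7.3.25]{BBI}. Rieffel's distance $\dist_q(X,Y)$ is the infimum of the Hausdorff distances, for $\mk_\Lip$, between the state spaces of $C(X)$ and $C(Y)$, over all Lip-norms $\Lip$ on $C(X)\oplus C(Y)$ whose quotients are the Lipschitz seminorms. The dual propinquity $\mathsf{\Lambda}^\ast$ is the infimum of the extents of tunnels \cite{Lat14}. It is known that $\dist_q\leq\mathsf{\Lambda}^\ast\leq\dist_{GH}$ \cite{Rieffel00,Lat13b,Lat14}.

\begin{theorem}\label{compact-thm}
For all compact metric spaces $X$ and $Y$:
\[
\dist_{GH}(X,Y)\leq3\dist_q(X,Y)\leq3\,\mathsf{\Lambda}^\ast(X,Y).
\]
No constant $C<3$ satisfies $\dist_{GH}\leq C\,\mathsf{\Lambda}^\ast$ on finite metric spaces.
\end{theorem}

\begin{proof}
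Let $\Lip$ be a Lip-norm as above for which the state spaces are at Hausdorff distance less than $\varepsilon$. On each of them, $\mk_\Lip$ is the usual Monge-Kantorovich metric \cite[Proposition 3.1]{Rieffel00}. We identify points with Dirac measures.

Let $x\in X$. Choose a finitely supported probability measure $\sum_kt_ky_k$ on $Y$ within $\varepsilon$ of $x$. For each $k$, choose a probability measure $\mu_k$ on $X$ within $\varepsilon$ of $y_k$. Since $\mk_\Lip(x,\mu)=\int\dd(x,\cdot)\,d\mu$ is affine in $\mu$, we have:
\[
\sum_kt_k\,\mk_\Lip(x,\mu_k)=\mk_\Lip\Bigl(x,\sum_kt_k\mu_k\Bigr)\leq2\varepsilon.
\]
Hence $\mk_\Lip(x,\mu_k)\leq2\varepsilon$ for some $k$, and then $\mk_\Lip(x,y_k)\leq3\varepsilon$. By symmetry, $\dist_{GH}(X,Y)\leq3\varepsilon$.

The spaces of Proposition (\ref{example-prop}) satisfy $\dist_{GH}(X,Y)\geq3$. Conditions (A2) to (A5) for $t\geq20$ state that the passage built there is a tunnel in the sense of \cite{Lat14}, of extent at most $1+\frac2{\sqrt n}$. Letting $n\to\infty$ completes the proof.
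\end{proof}

\begin{thebibliography}{99}

\bibitem{Blanchard97} E. Blanchard, \emph{Subtriviality of continuous fields of nuclear C*-algebras}, J. Reine Angew. Math. \textbf{489} (1997), 133--149.

\bibitem{BO} N. P. Brown and N. Ozawa, \emph{C*-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, Grad. Stud. Math. 33, Amer. Math. Soc., 2001.

\bibitem{Choi80} M.-D. Choi, \emph{The full C*-algebra of the free group on two generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

\bibitem{Dadarlat99} M. Dadarlat, \emph{On the approximation of quasidiagonal C*-algebras}, J. Funct. Anal. \textbf{167} (1999), 69--78.

\bibitem{Gromov81} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES \textbf{53} (1981), 53--73.

\bibitem{HR95} U. Haagerup and M. R{\o}rdam, \emph{Perturbations of the rotation C*-algebras and of the Heisenberg commutation relation}, Duke Math. J. \textbf{77} (1995), 627--656.

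\bibitem{HT05} U. Haagerup and S. Thorbj{\o}rnsen, \emph{A new application of random matrices: $\mathrm{Ext}(C^\ast_{\mathrm{red}}(F_2))$ is not a group}, Ann. of Math. \textbf{162} (2005), 711--775.

\bibitem{KaadKyed} J. Kaad and D. Kyed, \emph{A comparison of two quantum distances}, arXiv:2212.10874.

\bibitem{KerrLi} D. Kerr and H. Li, \emph{On Gromov-Hausdorff convergence for operator metric spaces}, J. Operator Theory \textbf{62} (2009), 83--109.

\bibitem{Lat12b} F. Latr\'emoli\`ere, \emph{Quantum locally compact metric spaces}, J. Funct. Anal. \textbf{264} (2013), 362--402.

\bibitem{LatTopo} F. Latr\'emoli\`ere, \emph{Topographic Gromov-Hausdorff quantum hypertopology for quantum proper metric spaces}, arXiv:1406.0233.

\bibitem{Lat13b} F. Latr\'emoli\`ere, \emph{The dual Gromov-Hausdorff propinquity}, J. Math. Pures Appl. \textbf{103} (2015), 303--351.

\bibitem{Lat14} F. Latr\'emoli\`ere, \emph{The triangle inequality and the dual Gromov-Hausdorff propinquity}, Indiana Univ. Math. J. \textbf{66} (2017), 297--313.

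\bibitem{Lat25} F. Latr\'emoli\`ere, \emph{The quantum Gromov-Hausdorff hypertopology on the class of pointed proper quantum metric spaces}, arXiv:2512.03573.

\bibitem{Li03} H. Li, \emph{C*-algebraic quantum Gromov-Hausdorff distance}, arXiv:math/0312003.

\bibitem{McShane34} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Paulsen} V. Paulsen, \emph{Completely bounded maps and operator algebras}, Cambridge Univ. Press, 2002.

\bibitem{Rieffel98} M. A. Rieffel, \emph{Metrics on states from actions of compact groups}, Doc. Math. \textbf{3} (1998), 215--229.

\bibitem{Rieffel00} M. A. Rieffel, \emph{Gromov-Hausdorff distance for quantum metric spaces}, with an appendix by H. Li, Mem. Amer. Math. Soc. \textbf{168} (2004), no. 796, 1--65.

\bibitem{Rieffel11} M. A. Rieffel, \emph{Leibniz seminorms and best approximation from C*-subalgebras}, Sci. China Math. \textbf{54} (2011), 2259--2274.

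\bibitem{Voiculescu76} D. Voiculescu, \emph{A non-commutative Weyl-von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\bibitem{Wassermann76} S. Wassermann, \emph{On tensor products of certain group C*-algebras}, J. Funct. Anal. \textbf{23} (1976), 239--254.

\end{thebibliography}

\end{document}
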